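\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem*{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fcb}{\mathcal{F}C_b^2}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}

\title{$L^1$-Uniqueness of the Kolmogorov Operator of the\\ Three-Dimensional Stochastic Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the incompressible Navier--Stokes equations in three space dimensions, on the torus or in a bounded domain with no-slip boundary, with arbitrary viscosity and an additive trace class noise. The covariance is assumed to dominate a positive multiple of $(-A)^{-\sigma}$, where $A$ is the Stokes operator, $\sigma<5/2$ on the torus and $\sigma<2$ in a domain. We prove that the associated Kolmogorov operator $K$, defined on cylinder functions, is $L^1$-unique w.\,r.\,t.\ an infinitesimally invariant measure satisfying exponential moment estimates. More precisely, among the infinitesimally invariant measures of finite mean enstrophy, the extremal ones are exactly those for which $K$ is $L^1$-unique with an ergodic semigroup. All others are mixtures of these.

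\medskip
\noindent\emph{AMS subject classification:} 60H15, 35Q30, 47D07, 76D06.
\end{abstract}

\section{Introduction}

A basic question on the Kolmogorov operator of a stochastic fluid model is whether its action on cylinder functions determines a semigroup. In two space dimensions much is known. We refer to Flandoli and Gozzi \cite{FGo}, Barbu, Da Prato and Debussche \cite{BDD} and Stannat \cite{St} for the Navier--Stokes equations, and to \cite{GM} for a recent variant with damping. Sauer \cite{Sa}, whose article is our starting point, proved $L^2$-uniqueness for planar shear thinning fluids. His proof, like most in this area, combines moment estimates for an infinitesimally invariant measure with gradient estimates for approximating problems. In this article we treat the three-dimensional Navier--Stokes equations
\begin{equation}\label{eq:SPDE}
\partial_t u=\nu\Delta u-(u\cdot\nabla)u-\nabla p+f+\eta,\qquad \operatorname{div}u=0\qquad\text{in }[0,\infty)\times\mathcal O,
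\end{equation}
for which the known estimates are too weak for that strategy. Here $\mathcal O$ is the torus $\mathbb T^3$ or a smooth bounded domain with no-slip boundary condition, $\nu>0$ is arbitrary, $f$ is a time-independent force and $\eta$ is a Gaussian noise, white in time.

Martingale and stationary solutions of \eqref{eq:SPDE} were constructed by Flandoli and G\c{a}tarek \cite{FGa}. For non-degenerate noise, Da Prato and Debussche \cite{DD03} and Flandoli and Romito \cite{FR} obtained Markov solutions with the strong Feller property. Romito \cite{Ro08} showed that each of the latter has a unique invariant measure, and that the martingale problem is well-posed if all these measures coincide. In a class of solutions not required to have finite dissipation, uniqueness in law fails \cite{HZZ}.

In the notation of the next section, \eqref{eq:SPDE} becomes the evolution equation
\begin{equation}\label{eq:SEE}
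\mathrm du(t)=\big(Au(t)+B(u(t))+f\big)\dd t+\sqrt Q\dd W(t)
\end{equation}
on a Hilbert space $H$. Its Kolmogorov operator acts on cylinder functions $\phi\in\fcb$ by
\begin{equation}\label{eq:K}
K\phi(x)=\tfrac12\tr QD^2\phi(x)+\scp{Ax+B(x)+f}{D\phi(x)}.
\end{equation}
Whether this differential expression determines a generator has remained open. Da Prato and Debussche \cite{DD08} found an explicit core in two dimensions, whereas in three dimensions their core is defined through the chosen semigroup itself. The same problem is raised in \cite{Ro09}. Its usual $L^p$-formulation asks for an infinitesimally invariant measure $\mu$ such that $(K,\fcb)$ is essentially m-dissipative on $L^p(\mu)$, a property called $L^p$-uniqueness, see \cite{Eb}. To our knowledge, no such measure was known for \eqref{eq:SPDE} with non-degenerate noise, for any $p\ge1$.

We prove that such measures exist for $p=1$ if the noise is sufficiently non-degenerate. In fact, every extreme point of the set of infinitesimally invariant measures of finite mean enstrophy has this property, see Theorem \ref{thm:Main}. The proof uses no gradient estimate. By an argument of Douglas \cite{Do}, extremality of $\mu$ says that $K(\fcb)$ is dense in the mean zero functions of $L^1(\mu)$. This is the range condition for $\lambda-K$ at $\lambda=0$, and the task is to pass to $\lambda>0$. We show that this is possible if the dynamics has no non-trivial almost invariant functions, a form of strong ergodicity, cf.\ \cite{Sch}. We derive the latter from an absolute continuity theorem for all martingale solutions of bounded mean enstrophy, Theorem \ref{thm:AC}. It is essential that this theorem requires neither an energy inequality nor weak-strong uniqueness, since we do not know that these properties pass to extreme points.

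Extremality has been related to uniqueness before. Stroock and Yor \cite{SY} studied extremal solutions of martingale problems. Rehmeier and R\"ockner \cite{RR} showed that a solution of a parabolic Fokker--Planck equation is extremal among those with the same initial datum if and only if it is unique in a class of dominated solutions. For stationary equations the classical implication is the one opposite to ours, from $L^1$-uniqueness to extremality or uniqueness of the measure, see \cite{ABR,BRS}.

\section{Main Results}

We begin with notation. Let $H$ be the closure in $L^2(\mathcal O;\R^3)$ of the smooth divergence free vector fields that have mean zero (on the torus) or compact support (in a domain). Let $\mathcal P$ be the orthogonal projection onto $H$ and $A:=\nu\mathcal P\Delta$ the Stokes operator. Fix an orthonormal basis $(e_k)_{k\in\N}$ of $H$ with $Ae_k=-\alpha_ke_k$ and $0<\alpha_1\le\alpha_2\le\dots$. We write $x_k:=\scp{x}{e_k}$, and $\pi_n$ is the projection onto the span of $e_1,\dots,e_n$. For $a\in\R$ let $H^a$ be the Hilbert space with norm
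\[
\norm x_a^2:=\sum_k\alpha_k^ax_k^2,
\]
and put $V:=H^1$. The convection term is $B(x,y):=-\mathcal P(x\cdot\nabla)y$, with $B(x):=B(x,x)$. Throughout, $f\in H$, $Q\neq0$ is a symmetric non-negative trace class operator on $H$, and $W$ is a cylindrical Wiener process on $H$.

The coordinates of the drift in \eqref{eq:SEE},
\[
b_k(x):=-\alpha_kx_k+\int_{\mathcal O}(x\cdot\nabla)e_k\cdot x\dd\xi+f_k,
\]
are continuous functions on $H$ of at most quadratic growth. Hence the same holds for $K\phi$, defined by \eqref{eq:K}, whenever $\phi$ belongs to
\[
\fcb:=\big\{\phi(x)=\tilde\phi(x_1,\dots,x_n):\ n\in\N,\ \tilde\phi\in C_b^2(\R^n)\big\}.
\]
A \emph{martingale solution} of \eqref{eq:SEE} is an adapted process $u=(u_k)_{k\in\N}$ with continuous coordinates, on some stochastic basis carrying $W$, such that $u(t)\in H$ a.\,s.\ for each $t$, $u\in L^2_{\rm loc}([0,\infty);V)$ a.\,s., and
\[
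u_k(t)=u_k(0)+\int_0^tb_k(u(s))\dd s+\scp{\sqrt QW(t)}{e_k},\qquad k\in\N,\ t\ge0.
\]

Let $\M$ be the convex set of \emph{infinitesimally invariant measures of finite mean enstrophy}, i.\,e.\ of Borel probability measures $\mu$ on $H$ with
\[
\int\norm x_V^2\dd\mu(x)<\infty\qquad\text{and}\qquad\int K\phi\dd\mu=0\quad\text{for all }\phi\in\fcb.
\]
Its extreme points are called \emph{extremal}. For $\mu\in\M$ the operator $(K,\fcb)$ is densely defined and dissipative on $L^1(\mu)$, as we recall in Section 5. It is \emph{$L^1$-unique w.\,r.\,t.\ $\mu$} if
\begin{equation}\label{eq:Range}
(1-K)(\fcb)\ \text{ is dense in }L^1(\mu).
\end{equation}
In that case, by the Lumer--Phillips theorem, the closure $\overline K$ generates a $C_0$-semigroup $(T_t)_{t\ge0}$ of contractions, and no other $C_0$-semigroup on $L^1(\mu)$ has a generator extending $K$. We call $(T_t)$ \emph{ergodic} if its only bounded invariant functions are the constants.

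The first theorem provides the reference measures. It needs no further assumption on $Q$, and its first part is well known.

\begin{thm}\label{thm:Measure}
\textup{(i)} The invariant measures of the Galerkin approximations of \eqref{eq:SEE} are tight. Every limit point $\mu$ belongs to $\M$ and satisfies, for all $0<\varepsilon<\varepsilon^*:=\alpha_1/\norm Q_{L(H)}$,
\begin{equation}\label{eq:Moments}
\int\norm x_V^2\,\mathrm e^{\varepsilon\norm x_H^2}\dd\mu(x)<\infty,\qquad
\int\big(\norm x_V^2-\scp fx\big)\dd\mu(x)\le\tfrac12\tr Q.
\end{equation}
\textup{(ii)} For every $\mu_0\in\M$ there is a probability measure $m$, concentrated on the extremal measures, such that
\begin{equation}\label{eq:Choquet}
\mu_0(E)=\int\mu(E)\dd m(\mu)\qquad\text{for all Borel sets }E\subset H.
\end{equation}
If $\mu_0$ satisfies \eqref{eq:Moments}, then so do all $\mu$ in a set of positive $m$-measure.
\end{thm}

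The remaining results require non-degenerate noise. Set $\sigma^*:=5/2$ on the torus and $\sigma^*:=2$ in a bounded domain.

\begin{assum}\label{assum:Q}
There are $c>0$ and $\sigma\in(3/2,\sigma^*)$ such that $Q\ge c(-A)^{-\sigma}$. Equivalently, $H^\sigma\subset\sqrt Q(H)$ and $\norm{Q^{-1/2}x}_H\le c^{-1/2}\norm x_\sigma$.
\end{assum}

\begin{rem}
Since $\alpha_k$ grows like $k^{2/3}$, the operator $(-A)^{-\sigma}$ is of trace class for $\sigma>3/2$. Thus every trace class covariance satisfies the assumption after adding an arbitrarily small multiple of $(-A)^{-\sigma}$. The operators $Q$ and $A$ need not commute. On the torus the assumption covers the noises of \cite{FR,Ro08} with $1/6<\alpha_0<1/2$ in their notation. It does not cover the smoother noises of \cite{DD03,DD08}.
\end{rem}

\begin{thm}\label{thm:AC}
Suppose Assumption \ref{assum:Q} holds. There is a probability measure $\gamma$ on $H$ with the following property. If $u$ is a martingale solution, $t\ge1$ and $\sup_{s\le t}\E\norm{u(s)}_V^2<\infty$, then
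\[
\operatorname{Law}\big(u(0),u(t)\big)\ll\operatorname{Law}\big(u(0)\big)\otimes\gamma.
\]
\end{thm}

Earlier absolute continuity results concern Markov solutions obeying an energy inequality \cite{FR,Ro08} or finite dimensional projections \cite{DR}. We now state the main result.

\begin{thm}\label{thm:Main}
Suppose Assumption \ref{assum:Q} holds.
\begin{enumerate}
\item[\textup{(i)}] A measure $\mu\in\M$ is extremal if and only if $(K,\fcb)$ is $L^1$-unique w.\,r.\,t.\ $\mu$ and $(T_t)$ is ergodic.
\item[\textup{(ii)}] Every $\mu_0\in\M$ is a mixture, in the sense of \eqref{eq:Choquet}, of measures $\mu\in\M$ such that $\mu\ll\mu_0$ and $(K,\fcb)$ is $L^1$-unique w.\,r.\,t.\ $\mu$.
\end{enumerate}
In particular, $(K,\fcb)$ is $L^1$-unique w.\,r.\,t.\ an infinitesimally invariant measure that satisfies \eqref{eq:Moments} and has a density w.\,r.\,t.\ any prescribed limit point of the Galerkin invariant measures.
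\end{thm}

Call a martingale solution \emph{$\mu$-dominated} if for every $T>0$ there is $C_T<\infty$ with $\operatorname{Law}(u(t))\le C_T\,\mu$ for all $t\le T$. This is the analogue of the solution class used in the DiPerna--Lions theory of diffusions, see \cite{Tr}.

\begin{cor}\label{cor:Law}
Suppose Assumption \ref{assum:Q} holds.
\begin{enumerate}
\item[\textup{(i)}] Let $\mu$ be extremal. For every initial law with a bounded density w.\,r.\,t.\ $\mu$ there is a $\mu$-dominated martingale solution, and its law is unique. It is a Markov process with semigroup $(T_t)$.
\item[\textup{(ii)}] Stationary martingale solutions of finite mean enstrophy are unique in law if and only if $\M$ has exactly one element.
\end{enumerate}
\end{cor}

\begin{rem}
The reference measure in Theorem \ref{thm:Main} is selected. We do not prove that $\M$ has only one element, that the Galerkin limit itself is extremal, or that uniqueness in law holds without domination. The measure obtained satisfies the mean energy inequality in \eqref{eq:Moments}, but we do not know a pathwise energy inequality for the associated process. $L^p$-uniqueness for $p>1$ also remains open.
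\end{rem}

Theorems \ref{thm:Measure}, \ref{thm:AC} and \ref{thm:Main} are proved in Sections 3, 4 and 5, respectively. Section 4 contains the analysis of the equation. Given its outcome, the uniqueness argument in Section 5 uses only that $K$ is a diffusion operator. The appendix collects the estimates for $B$ and a superposition principle.

\section{Proof of Theorem \ref{thm:Measure}}

The Galerkin approximation is the equation on $\pi_nH$ with drift $(b_1,\dots,b_n)$ and covariance $Q_n:=\pi_nQ\pi_n$. Let $K_n$ be its Kolmogorov operator.

\begin{proof}[Proof of Theorem \ref{thm:Measure}\,(i)]
Since $\scp{B(x)}x=0$, we have for $x\in\pi_nH$ and $0<\varepsilon<\varepsilon^*$
\[
K_n\mathrm e^{\varepsilon\norm x_H^2}
=\varepsilon\mathrm e^{\varepsilon\norm x_H^2}\big(-2\norm x_V^2+2\scp fx+\tr Q_n+2\varepsilon\scp{Qx}x\big)
\le C_\varepsilon-c_\varepsilon\norm x_V^2\,\mathrm e^{\varepsilon\norm x_H^2},
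\]
with positive constants independent of $n$. By the Krylov--Bogoliubov method there is an invariant measure $\mu_n$, and every such measure satisfies
\[
\int\norm x_V^2\,\mathrm e^{\varepsilon\norm x_H^2}\dd\mu_n\le C_\varepsilon/c_\varepsilon.
\]
Integrating $K_n\norm x_H^2$ then gives $\int(\norm x_V^2-\scp fx)\dd\mu_n=\frac12\tr Q_n$. As $V\hookrightarrow H$ is compact, $(\mu_n)$ is tight, and every limit point $\mu$ satisfies \eqref{eq:Moments} by lower semicontinuity. For $\phi\in\fcb$ and large $n$ we have $K\phi=K_n\phi$ on $\pi_nH$, so $\int K\phi\dd\mu_n=0$. The function $K\phi$ is continuous and uniformly integrable w.\,r.\,t.\ $(\mu_n)$. Hence $\mu\in\M$.
\end{proof}

We do not know that $\M$ is compact, so we apply Choquet's theorem to a compact part of the cone it generates.

\begin{proof}[Proof of Theorem \ref{thm:Measure}\,(ii)]
Choose a continuous function $\Phi\ge0$ with $\Phi(r)/r\to\infty$ as $r\to\infty$ and $\int\Phi(\norm x_H^2)\dd\mu_0<\infty$. Put
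\[
L(x):=1+\norm x_V^2+\Phi(\norm x_H^2),\qquad l:=\int L\dd\mu_0.
\]
Let $\mathcal C$ be the set of non-negative Borel measures $\rho$ on $H$ with $\int L\dd\rho\le l$ and $\int K\phi\dd\rho=0$ for all $\phi\in\fcb$. The function $L$ has compact sublevel sets, and each $K\phi$ is uniformly integrable w.\,r.\,t.\ $\mathcal C$. Therefore $\mathcal C$ is convex, compact and metrizable in the weak topology. By Choquet's theorem \cite[Section 3]{Ph}, $\mu_0$ is the barycenter of a probability measure $\tilde m$ on the extreme points of $\mathcal C$.

Let $\rho\ne0$ be such an extreme point. Then $\int L\dd\rho=l$. Suppose $\rho=\rho_1+\rho_2$ with positive multiples $\rho_1,\rho_2$ of elements of $\M$, and let $t_i:=l^{-1}\int L\dd\rho_i$. Then $\rho=t_1(\rho_1/t_1)+t_2(\rho_2/t_2)$ is a convex combination in $\mathcal C$, so $\rho_1$ and $\rho_2$ are multiples of $\rho$. Thus $\rho/\rho(H)$ is extremal in $\M$.

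Let $m$ be the image of $\rho(H)\dd\tilde m(\rho)$ under $\rho\mapsto\rho/\rho(H)$. Then \eqref{eq:Choquet} holds when tested with bounded continuous functions, and for Borel sets by a monotone class argument. Finally, suppose $\mu_0$ satisfies \eqref{eq:Moments}. The first estimate then holds for $m$-a.\,e.\ $\mu$, since it suffices to consider a sequence $\varepsilon\uparrow\varepsilon^*$. The second holds on average, so it cannot fail for $m$-a.\,e.\ $\mu$.
\end{proof}

\section{Proof of Theorem \ref{thm:AC}}

After a shift of time we consider a martingale solution on $[0,1]$ with $\sup_s\E\norm{u(s)}_V^2<\infty$ and an $\mathcal F_0$-measurable $H$-valued random variable $X$. We have to show $\operatorname{Law}(X,u(1))\ll\operatorname{Law}(X)\otimes\gamma$.

We steer the solution $v$ of a truncated equation, started from $0$, to the point $u(1)$. The control is a feedback on low modes as in \cite{GMR}, with a gain that blows up at the final time as in \cite{Wa}. The difficulty is to show that it has finite Cameron--Martin norm, although $u$ may be singular at a dense set of times. The key is that the difference $u-v$ decays faster and faster in weaker and weaker norms.

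Throughout this section $s\in[0,1)$ and $\tau:=1-s$. Define the diagonal operators
\[
\Lambda_se_k:=\max(\alpha_k,6/\tau)^{1/2}e_k,\qquad F_s:=\Lambda_s^2+A.
\]
Thus $F_se_k=(6/\tau-\alpha_k)^+e_k$, and $F_s$ has finite rank. Let $R_s$ be the metric projection of $H^{7/8}$ onto its centered ball of radius $\tau^{-1/16}$, and set $\tilde B_s(x):=B(R_sx)$. By Lemma \ref{app:B},
\begin{equation}\label{eq:Cutoff}
\norm{\tilde B_s(x)}_{-3/4}\le C\tau^{-1/8},\qquad
\norm{\tilde B_s(x)-\tilde B_s(y)}_{-3/4}\le C\tau^{-1/16}\norm{x-y}_{7/8}.
\end{equation}
Since $Q$ is of trace class, the stochastic convolution $z(s):=\int_0^s\mathrm e^{(s-r)A}\sqrt Q\dd W(r)$ has paths in $C([0,1];H^{7/8})$, see \cite[Section 5.4]{DZ}. It\^o's isometry gives $\E\norm{z(s)}_V^2\le\frac12\tr Q$. Define $v$ and the control $g$ by
\begin{equation}\label{eq:v}
v(s)=z(s)+\int_0^s\mathrm e^{(s-r)A}\big(\tilde B_r(v(r))+f+g(r)\big)\dd r,\qquad g(s):=F_s\big(u(s)-v(s)\big).
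\end{equation}
The norm of $\mathrm e^{sA}\colon H^{-3/4}\to H^{7/8}$ is at most $Cs^{-13/16}$. Hence, by \eqref{eq:Cutoff}, Picard iteration on compact subintervals gives a unique solution $v\in C([0,1);H^{7/8})$. Both $v$ and $g$ are adapted. The first lemma shows that the truncation is eventually inactive.

\begin{lem}\label{lem:v}
Almost surely,
\begin{equation}\label{eq:Weighted}
\tau^{-\theta}\big(\norm u_V+\norm v_V\big)\in L^2(0,1)\qquad\text{for all }\theta<\tfrac12,
\end{equation}
and there is $s_0<1$ such that $\tilde B_s(v(s))=B(v(s))$ for all $s\in[s_0,1)$.
\end{lem}

\begin{proof}
Taking expectations shows that a.\,s.\ $\tau^{-\theta}(\norm u_V+\norm z_V)\in L^2(0,1)$ for all $\theta<1/2$. Fix such a path. The function $y:=v-z$ solves, coordinatewise,
\[
\dot y=-\Lambda_s^2y+F_s(u-z)+\tilde B_s(v)+f,\qquad y(0)=0.
\]
Since $\Lambda_s^2\ge-A/2+3/\tau$, the propagator from time $r$ to time $s$ multiplies the $k$-th coordinate by at most $\mathrm e^{-\alpha_k(s-r)/2}\big(\frac{1-s}{1-r}\big)^3$. With \eqref{eq:Cutoff} we obtain
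\[
\norm{y(s)}_V\le\int_0^s\Big(\frac{1-s}{1-r}\Big)^3\Big(\frac{6\norm{u(r)-z(r)}_V}{1-r}+\frac C{(s-r)^{7/8}(1-r)^{1/8}}\Big)\dd r.
\]
We use the Cauchy--Schwarz inequality for the first term and the substitution $s-r=\tau q$ for the second. This gives
\[
\norm{y(s)}_V\le C\tau^{\theta-1/2}\Big(\int_0^1\frac{\norm{u(r)-z(r)}_V^2}{(1-r)^{2\theta}}\dd r\Big)^{1/2}+C\int_0^\infty\frac{\mathrm dq}{q^{7/8}(1+q)^3}.
\]
As $\theta<1/2$ is arbitrary, $\norm{y(s)}_V=O(\tau^{-\delta})$ for every $\delta>0$. This implies \eqref{eq:Weighted} and $\norm{v(s)}_{7/8}=o(\tau^{-1/16})$ as $s\to1$.
\end{proof}

Next we need a weighted estimate for the linear equation.

\begin{lem}\label{lem:Linear}
Let $\kappa\le0$ and $0\le\beta\le3$. Suppose $\dot w=-\Lambda_s^2w+N$ holds coordinatewise on $[s_0,1)$, with $w(s_0)\in H$ and $\tau^{-\beta}\Lambda_s^\kappa N\in L^1(s_0,1;H)$. Then
\[
\tau^{-\beta}\Lambda_s^\kappa w\in L^\infty(s_0,1;H),\qquad\tau^{-\beta}\Lambda_s^{\kappa+1}w\in L^2(s_0,1;H).
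\]
\end{lem}

\begin{proof}
Put $Y:=\tau^{-\beta}\Lambda_s^\kappa\pi_nw$ and $Z:=\tau^{-\beta}\Lambda_s^\kappa N$. The eigenvalues of $\Lambda_s^\kappa$ are non-increasing in $s$, and $2\beta/\tau\le\Lambda_s^2$. Hence
\[
\frac{\mathrm d}{\mathrm ds}\norm Y_H^2+\norm{\Lambda_sY}_H^2\le2\norm Y_H\norm Z_H.
\]
With $D:=\norm{Y(s_0)}_H+\int_{s_0}^1\norm Z_H\dd s$ it follows that $\sup_s\norm Y_H\le D$ and $\int_{s_0}^1\norm{\Lambda_sY}_H^2\dd s\le2D^2$. Since $D$ is bounded in $n$, we may let $n\to\infty$.
\end{proof}

We can now iterate. Each step gives up half a derivative and gains almost a factor $\tau^{1/2}$, while half a derivative of the control costs only $\tau^{-1/4}$.

\begin{prop}\label{prop:Control}
Almost surely, $v_k(s)\to u_k(1)$ as $s\to1$ for every $k$, and $g\in L^2(0,1;H^\sigma)$.
\end{prop}

\begin{proof}
We argue pathwise. Let $w:=u-v$ and let $s_0$ be as in Lemma \ref{lem:v}, increased if necessary so that $w(s_0)\in H$. On $[s_0,1)$ we have
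\[
\dot w=-\Lambda_s^2w+N,\qquad N:=B(u)-B(v)=B(u,w)+B(w,v).
\]
Fix $\theta\in(1/4,1/2)$ and let $I$ be the set of all $a\le1/2$ such that
\begin{equation}\label{eq:Bootstrap}
\tau^{-(3-2a)\theta}\Lambda_s^aw\in L^2(s_0,1;H).
\end{equation}

\textbf{Claim.} $I$ contains $(1-\sigma^*,1/2]$.

By H\"older's inequality, $I$ is an interval. Lemma \ref{app:B} gives $\norm{\Lambda_s^{-1/2}N}_H\le C(\norm u_V+\norm v_V)^2$. By \eqref{eq:Weighted}, Lemma \ref{lem:Linear} therefore applies with $\kappa=-1/2$ and $\beta=2\theta$. It shows that $1/2\in I$ and
\begin{equation}\label{eq:Sup}
\tau^{-2\theta}\Lambda_s^{-1/2}w\in L^\infty(s_0,1;H).
\end{equation}
Now let $a\in I$ with $a>3/2-\sigma^*$, so in particular $a>-1$. By Lemma \ref{app:BLambda},
\[
\tau^{-(4-2a)\theta}\norm{\Lambda_s^{a-3/2}N}_H\le C\,\tau^{-\theta}\big(\norm u_V+\norm v_V\big)\cdot\tau^{-(3-2a)\theta}\norm{\Lambda_s^aw}_H.
\]
The right hand side is a product of two functions in $L^2(s_0,1)$. Lemma \ref{lem:Linear} with $\kappa=a-3/2$ and $\beta=(4-2a)\theta<3$ yields $a-1/2\in I$. Since $I$ is an interval, repeating this step proves the claim.

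By \eqref{eq:Sup}, $w_k(s)=O(\tau^{2\theta-1/4})$ for each $k$, which gives the first assertion. The control involves only modes with $\alpha_k<6/\tau$, and on these $\Lambda_s^2=6/\tau$. Therefore
\[
\norm{g(s)}_\sigma\le(6/\tau)^{1+(\sigma-a)/2}\norm{\Lambda_s^aw(s)}_H.
\]
Choose $a$ with $1-\sigma^*<a<1-\sigma$. Then $1+(\sigma-a)/2<(3-2a)/2$, so we can take $\theta<1/2$ with $1+(\sigma-a)/2\le(3-2a)\theta$. Now \eqref{eq:Bootstrap} shows $g\in L^2(s_0,1;H^\sigma)$. On $[0,s_0]$ the function $g$ is continuous with values in some $\pi_nH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AC}]
We first define a Borel map $\Psi\colon C([0,1];H)\to H$ that does not depend on $u$. For a path $\omega$ put
\[
z^\omega_k(s):=\omega_k(s)-\alpha_k\int_0^s\mathrm e^{-\alpha_k(s-r)}\omega_k(r)\dd r.
\]
If $z^\omega\in C([0,1);H^{7/8})$, let $v^\omega$ be the solution of the integral equation in \eqref{eq:v} with $z$ replaced by $z^\omega$ and $g$ by $0$. If, moreover, $v^\omega(s)$ converges coordinatewise to an element of $H$ as $s\to1$, let $\Psi(\omega)$ be this limit. In all other cases set $\Psi(\omega):=0$. Let $\gamma$ be the law of $\Psi(\sqrt QW)$.

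By Proposition \ref{prop:Control} and Assumption \ref{assum:Q}, the adapted process $h:=Q^{-1/2}g$ belongs to $L^2(0,1;H)$ a.\,s. For $\omega=\sqrt QW+\int_0^\cdot g\dd r$ we have $v^\omega=v$ by uniqueness, and thus
\begin{equation}\label{eq:Decode}
u(1)=\Psi\Big(\sqrt QW+\int_0^\cdot g\dd r\Big)\qquad\text{a.\,s.}
\end{equation}
Let $\zeta_n:=1\wedge\inf\{s:\int_0^s\norm h_H^2\dd r\ge n\}$ and $W^n:=W+\int_0^{\cdot\wedge\zeta_n}h\dd r$. By Girsanov's theorem there is a probability measure $\PP_n$, equivalent to $\PP$ and equal to it on $\mathcal F_0$, under which $W^n$ is a cylindrical Wiener process independent of $\mathcal F_0$. Under $\PP_n$ the pair $(X,\Psi(\sqrt QW^n))$ has law $\operatorname{Law}(X)\otimes\gamma$. If $E$ is a null set of this product measure, it follows that $\PP\big((X,\Psi(\sqrt QW^n))\in E\big)=0$. By \eqref{eq:Decode},
\[
\PP\big((X,u(1))\in E\big)\le\PP(\zeta_n<1)\to0.\qedhere
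\]
\end{proof}

\section{Proof of Theorem \ref{thm:Main}}

Fix $\mu\in\M$. For $\phi,\psi\in\fcb$ and $\Theta\in C^2(\R)$, the functions $\phi\psi$ and $\Theta(\phi)$ belong to $\fcb$. With $\Gamma(\phi):=\frac12\norm{\sqrt QD\phi}_H^2$ we have
\begin{equation}\label{eq:Chain}
K(\phi\psi)=\phi K\psi+\psi K\phi+\scp{QD\phi}{D\psi},\qquad
K\Theta(\phi)=\Theta'(\phi)K\phi+\Theta''(\phi)\Gamma(\phi).
\end{equation}
Suppose $\phi=0$ $\mu$-a.\,e. Integrating the first identity with $\psi=\phi$ gives $\Gamma(\phi)=0$ a.\,e., and integrating it with arbitrary $\psi$ then gives $K\phi=0$ a.\,e. So $K$ is well-defined on $L^1(\mu)$.

By Lemma \ref{app:Superposition} there is a martingale solution $u$ with $\operatorname{Law}(u(t))=\mu$ for all $t$. We do not yet know that it is Markov. It\^o's formula gives, for $\lambda>0$ and $\phi\in\fcb$,
\begin{equation}\label{eq:Ito}
\phi(u(0))=\E\Big[\int_0^\infty\mathrm e^{-\lambda t}(\lambda-K)\phi(u(t))\dd t\,\Big|\,u(0)\Big].
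\end{equation}
In particular $\lambda\norm\phi_{L^1(\mu)}\le\norm{(\lambda-K)\phi}_{L^1(\mu)}$, i.\,e.\ $K$ is dissipative. Define
\[
\Pi:=\int_0^\infty\mathrm e^{-t}\operatorname{Law}\big(u(0),u(t)\big)\dd t,
\]
and disintegrate it as $\Pi(\mathrm dx,\mathrm dy)=\mu(\mathrm dx)G(x,\mathrm dy)$. Both marginals of $\Pi$ equal $\mu$. Hence the Markov kernel $G$ is a contraction on $L^1(\mu)$ and on $L^\infty(\mu)$, and it preserves integrals. By \eqref{eq:Ito},
\begin{equation}\label{eq:Resolvent}
GK\phi=G\phi-\phi,\qquad\phi\in\fcb.
\end{equation}

Theorem \ref{thm:AC} shows that $\operatorname{Law}(u(0),u(t))\ll\mu\otimes\gamma$ for $t\ge1$, and in particular
\begin{equation}\label{eq:mugamma}
\mu\ll\gamma.
\end{equation}
This law gives no mass to $H\times\{\mathrm d\mu/\mathrm d\gamma=0\}$, so it is even absolutely continuous w.\,r.\,t.\ $\mu\otimes\mu$. Consequently there is a Borel function $q\colon H\times H\to[0,1]$ with
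\begin{equation}\label{eq:Minor}
\Pi\ge q\cdot(\mu\otimes\mu),\qquad\int q\dd(\mu\otimes\mu)>0.
\end{equation}
The proof of the range condition uses the non-degeneracy of the noise only through \eqref{eq:Minor}. We start with the analytic meaning of extremality, cf.\ \cite{Do}.

\begin{lem}\label{lem:Douglas}
The measure $\mu$ is extremal if and only if every $h\in L^\infty(\mu)$ with
\begin{equation}\label{eq:Annihilate}
\int hK\phi\dd\mu=0\qquad\text{for all }\phi\in\fcb
\end{equation}
is constant. In that case:
\begin{enumerate}
\item[\textup{(a)}] $K(\fcb)$ is dense in $\{\psi\in L^1(\mu):\int\psi\dd\mu=0\}$;
\item[\textup{(b)}] every $h\in L^\infty(\mu)$ with $h(x)=h(y)$ for $\Pi$-a.\,e.\ $(x,y)$ is constant.
\end{enumerate}
\end{lem}

\begin{proof}
If $h$ satisfies \eqref{eq:Annihilate}, then $(1\pm\delta(h-\int h\dd\mu))\mu\in\M$ for small $\delta>0$. So extremality forces $h$ to be constant. Conversely, if $\mu=\frac12(\mu_1+\mu_2)$ with $\mu_i\in\M$, then $\mathrm d\mu_1/\mathrm d\mu$ is bounded and satisfies \eqref{eq:Annihilate}. If it is constant, then $\mu_1=\mu$.

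Part (a) follows from the Hahn--Banach theorem. For $h$ as in (b), \eqref{eq:Resolvent} gives
\[
\int hK\phi\dd\mu=\int h(x)K\phi(y)\dd\Pi=\int h\,(G\phi-\phi)\dd\mu=\int\big(h(y)\phi(y)-h(x)\phi(x)\big)\dd\Pi=0.\qedhere
\]
\end{proof}

The next lemma extends (b) from invariant to almost invariant functions. No bound on these functions is required.

\begin{lem}\label{lem:Strong}
Let $\mu$ be extremal. Suppose that $g_n\in L^1(\mu)$ has median $0$ and $g_n-Gg_n\to0$ in $L^1(\mu)$. Then $g_n\to0$ in $\mu$-measure.
\end{lem}

\begin{proof}
Let $\Phi$ be a primitive of $\arctan$ and put $h_n:=\arctan g_n$. Since $0\le\Phi''\le1$,
\[
\Phi(t)-\Phi(r)-\Phi'(r)(t-r)\ge\tfrac12\big(\Phi'(t)-\Phi'(r)\big)^2,\qquad r,t\in\R.
\]
Insert $r=g_n(x)$, $t=g_n(y)$ and integrate w.\,r.\,t.\ $\Pi$. The first two terms are integrable and cancel, so
\begin{equation}\label{eq:Almost}
\frac12\int\big(h_n(y)-h_n(x)\big)^2\dd\Pi\le\int h_n\,(g_n-Gg_n)\dd\mu\to0.
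\end{equation}
As $(h_n)$ is uniformly bounded, $h_n^2(y)-h_n^2(x)\to0$ in $L^2(\Pi)$ as well.

Every subsequence has a further subsequence along which $h_n\rightharpoonup c_1$ and $h_n^2\rightharpoonup c_2$ weakly in $L^2(\mu)$. The map $h\mapsto h(y)-h(x)$ is bounded and linear from $L^2(\mu)$ to $L^2(\Pi)$. Therefore $c_1$ and $c_2$ are constants by Lemma \ref{lem:Douglas}\,(b). Testing with products shows that $h_n(x)h_n(y)\rightharpoonup c_1^2$ in $L^2(\mu\otimes\mu)$. Thus \eqref{eq:Minor} and \eqref{eq:Almost} yield
\[
0=\lim_n\int\big(h_n(y)-h_n(x)\big)^2q\dd(\mu\otimes\mu)=2(c_2-c_1^2)\int q\dd(\mu\otimes\mu).
\]
Hence $c_2=c_1^2$, which means that $h_n\to c_1$ strongly in $L^2(\mu)$. Since $h_n$ has median $0$, we get $c_1=0$. So the whole sequence $(h_n)$ tends to $0$ in measure, and so does $(g_n)$.
\end{proof}

We can now pass from $\lambda=0$ to $\lambda=1$ in the range condition.

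\begin{prop}\label{prop:Range}
If $\mu$ is extremal, then \eqref{eq:Range} holds.
\end{prop}

\begin{proof}
It suffices to approximate an arbitrary $\psi\in L^\infty(\mu)$. The function $\chi:=G\psi$ is bounded and $\chi-\psi$ has mean zero. By Lemma \ref{lem:Douglas}\,(a) there are $\phi_n\in\fcb$ with
\begin{equation}\label{eq:Kphi}
K\phi_n\to\chi-\psi\qquad\text{in }L^1(\mu).
\end{equation}
Adding constants to $\phi_n$, we may assume that $g_n:=\phi_n-\chi$ has median $0$. By \eqref{eq:Resolvent},
\[
g_n-Gg_n=-GK\phi_n-\chi+G\chi\;\to\;-G(\chi-\psi)-\chi+G\chi=0\qquad\text{in }L^1(\mu).
\]
Lemma \ref{lem:Strong} gives $\phi_n\to\chi$ in measure.

To obtain convergence in $L^1(\mu)$ we truncate. Let $J$ be a compact interval containing $0$ and the essential range of $\chi$ in its interior. Choose $\Theta\in C_c^2(\R)$ with $\Theta(r)=r$ on $J$. Define $\Xi\in C^2(\R)$ by $\Xi''=|\Theta''|$ and $\Xi(0)=\Xi'(0)=0$. Then $\Xi'$ is bounded and vanishes on $J$. The sequences $\Theta(\phi_n)$, $\Theta'(\phi_n)$ and $\Xi'(\phi_n)$ are uniformly bounded and converge in measure to $\chi$, $1$ and $0$, respectively. From $\int K\Xi(\phi_n)\dd\mu=0$, \eqref{eq:Chain} and \eqref{eq:Kphi} we obtain
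\[
\int|\Theta''(\phi_n)|\,\Gamma(\phi_n)\dd\mu=-\int\Xi'(\phi_n)K\phi_n\dd\mu\to0.
\]
Therefore, in $L^1(\mu)$,
\[
(1-K)\Theta(\phi_n)=\Theta(\phi_n)-\Theta'(\phi_n)K\phi_n-\Theta''(\phi_n)\Gamma(\phi_n)\;\to\;\chi-(\chi-\psi)=\psi.\qedhere
\]
\end{proof}

The last lemma identifies the semigroup by the usual duality argument.

\begin{lem}\label{lem:Markov}
Suppose \eqref{eq:Range} holds. Then every $\mu$-dominated martingale solution $u$ satisfies
\[
\E\big[\phi(u(t))\,\big|\,\mathcal F_s\big]=T_{t-s}\phi(u(s)),\qquad0\le s\le t,\ \phi\in L^1(\mu).
\]
In particular, $T_t$ is Markovian, preserves $\mu$ and is a contraction on $L^2(\mu)$.
\end{lem}

\begin{proof}
Let $Y$ be bounded and $\mathcal F_s$-measurable. By domination, the functionals $\ell_r(\phi):=\E[Y\phi(u(r))]$, $r\in[s,t]$, are uniformly bounded on $L^1(\mu)$. They are continuous in $r$ for $\phi\in\fcb$, hence for all $\phi\in L^1(\mu)$. It\^o's formula gives
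\[
\ell_r(\phi)=\ell_s(\phi)+\int_s^r\ell_{r'}(\overline K\phi)\dd r'
\]
for $\phi\in\fcb$, and by approximation for $\phi\in D(\overline K)$. For such $\phi$ the function $r\mapsto\ell_r(T_{t-r}\phi)$ therefore has derivative zero. So $\ell_t(\phi)=\ell_s(T_{t-s}\phi)$, and this extends to $L^1(\mu)$ by density. The last assertion follows by taking the solution from Lemma \ref{app:Superposition}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
(i) Let $\mu$ be extremal. Proposition \ref{prop:Range} gives $L^1$-uniqueness. If $h$ is bounded and $T_th=h$ for all $t$, then $Gh=h$ by Lemma \ref{lem:Markov}. Thus
\[
\int\big(h(y)-h(x)\big)^2\dd\Pi=2\int h\,(h-Gh)\dd\mu=0,
\]
and $h$ is constant by Lemma \ref{lem:Douglas}\,(b).

Conversely, suppose that \eqref{eq:Range} holds and $(T_t)$ is ergodic. If $h\in L^\infty(\mu)$ satisfies \eqref{eq:Annihilate}, it annihilates the range of $\overline K$, which contains $T_th-h$. Hence $\int hT_th\dd\mu=\int h^2\dd\mu$. As $T_t$ is a contraction on $L^2(\mu)$, this forces $T_th=h$. So $h$ is constant, and $\mu$ is extremal by Lemma \ref{lem:Douglas}.

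(ii) In view of (i) and Theorem \ref{thm:Measure}, it remains to show that $\mu\ll\mu_0$ for $m$-a.\,e.\ $\mu$ in \eqref{eq:Choquet}. By \eqref{eq:mugamma}, every element of $\M$ has a density w.\,r.\,t.\ $\gamma$. The set $\{\mathrm d\mu_0/\mathrm d\gamma=0\}$ is a null set for $\mu_0$, hence for $m$-a.\,e.\ $\mu$. For these $\mu$ we have $\mu\ll\mu_0$.

The final assertion follows by taking $\mu_0$ from Theorem \ref{thm:Measure}\,(i) and using the last statement of Theorem \ref{thm:Measure}\,(ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Law}]
(i) Let $\rho$ be the initial density. For existence, take the solution from Lemma \ref{app:Superposition} and replace $\PP$ by $\rho(u(0))\PP$. Lemma \ref{lem:Markov} gives the Markov property and determines the finite dimensional distributions of every $\mu$-dominated solution from its initial law.

(ii) By It\^o's formula, the marginal of a stationary solution of finite mean enstrophy belongs to $\M$. If $\M=\{\mu\}$, then $\mu$ is extremal and (i) applies. Otherwise $\M$ contains two extremal measures by Theorem \ref{thm:Measure}. The corresponding solutions from Lemma \ref{app:Superposition} are stationary by Lemma \ref{lem:Markov}, and their laws differ.
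\end{proof}

\appendix
\section{Appendix}

\subsection{Properties of the Convection Term $B$}

We use three standard facts. First, $H^a\hookrightarrow W^{a,2}(\mathcal O;\R^3)$ for $a\ge0$. Second, multiplication is bounded from $W^{1,2}\times W^{r+1/2,2}$ to $W^{r,2}$ for $0\le r<1$. Third,
\begin{equation}\label{eq:Leray}
\mathcal P\colon W^{r,2}(\mathcal O;\R^3)\to H^r\quad\text{is bounded for }0\le r<\sigma^*-\tfrac32.
\end{equation}
On the torus this holds for all $r\ge0$. In a domain, $\mathcal P$ is bounded on $W^{r,2}$ and $H^r=H\cap W^{r,2}$ for $0\le r<1/2$, see \cite{FM}. This restriction is the reason for the two values of $\sigma^*$.

\begin{lem}\label{app:B}
We have $\norm{B(x,y)}_{-1/2}\le C\norm x_V\norm y_V$ and $\norm{B(x,y)}_{-3/4}\le C\norm x_{7/8}\norm y_{7/8}$.
\end{lem}

\begin{proof}
The first estimate follows from H\"older's inequality with $V\hookrightarrow L^6$ and $H^{1/2}\hookrightarrow L^3$. Likewise, $H^{7/8}\hookrightarrow L^{24/5}$ and $H^{5/8}\hookrightarrow L^{24/7}$ show that $B(x,\cdot)$ maps $H^1$ to $H^{-5/8}$ with norm at most $C\norm x_{7/8}$. By antisymmetry it maps $H^{5/8}$ to $H^{-1}$ with the same bound. Interpolation gives the second estimate.
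\end{proof}

\begin{lem}\label{app:BLambda}
Let $\lambda>0$, $\Lambda e_k:=\max(\alpha_k,\lambda)^{1/2}e_k$ and $3/2-\sigma^*<a\le1/2$. There is a constant $C$, independent of $\lambda$, such that for all $x,w\in V$
\[
\norm{\Lambda^{a-3/2}B(x,w)}_H+\norm{\Lambda^{a-3/2}B(w,x)}_H\le C\norm x_V\norm{\Lambda^aw}_H.
\]
\end{lem}

\begin{proof}
Let $y$ be a finite linear combination of the $e_k$. After an integration by parts, both $\scp{B(x,w)}y$ and $\scp{B(w,x)}y$ have the form $\int w\cdot S\dd\xi$, where the components of $S$ are sums of products of a component of $x$ and a component of $\nabla y$. We have to show
\[
\Big|\int w\cdot S\dd\xi\Big|\le C\norm x_V\norm{\Lambda^aw}_H\norm{\Lambda^{3/2-a}y}_H.
\]
For $0\le a\le1/2$, apply H\"older's inequality with $x\in L^6$, $w\in L^{6/(3-2a)}$ and $\nabla y\in L^{3/(1+a)}$. This gives the bound $C\norm x_V\norm w_a\norm y_{3/2-a}$, which suffices since $\Lambda^2\ge-A$.

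For $a=-r<0$, the integral is at most $\norm{\Lambda^{-r}w}_H\norm{\Lambda^r\mathcal PS}_H$. Using the product estimate and \eqref{eq:Leray} with the exponents $r$ and $0$, we find
\begin{align*}
\norm{\Lambda^r\mathcal PS}_H&\le\norm{\mathcal PS}_r+\lambda^{r/2}\norm{\mathcal PS}_H\\
&\le C\norm x_V\big(\norm y_{r+3/2}+\lambda^{r/2}\norm y_{3/2}\big)\le C\norm x_V\norm{\Lambda^{r+3/2}y}_H.\qedhere
\end{align*}
\end{proof}

\subsection{The Superposition Principle}

We use the following case of \cite[Theorem 2.5]{Tr}. Suppose a probability measure on $\R^n$ is infinitesimally invariant for a diffusion operator whose coefficients are integrable w.\,r.\,t.\ this measure. Then on every bounded time interval there is a solution of the martingale problem having this measure as its marginal at all times. The extension to infinite dimensions is standard, and we include it for completeness.

\begin{lem}\label{app:Superposition}
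Suppose Assumption \ref{assum:Q} holds. For every $\mu\in\M$ there is a martingale solution $u$ with $\operatorname{Law}(u(t))=\mu$ for all $t\ge0$.
\end{lem}

\begin{proof}
For $k\le n$ let $b_k^n$ be the conditional expectation of $b_k$ under $\mu$ given $x_1,\dots,x_n$. The image of $\mu$ under $\pi_n$ is infinitesimally invariant for the operator with covariance $Q_n$ and drift $(b^n_k)_{k\le n}$. Hence there is a continuous process $X^n$ on $[0,n]$ with this marginal at all times, such that
\[
M^n_k(t):=X^n_k(t)-X^n_k(0)-\int_0^tb_k^n(X^n(s))\dd s,\qquad k\le n,
\]
is a Wiener process with covariance $Q_n$ for the filtration of $X^n$. We regard $X^n$ as an element of $C([0,\infty);\R^\N)$, constant after time $n$ and with the remaining coordinates equal to zero.

For fixed $k$ the family $(b^n_k)_n$ is uniformly $\mu$-integrable, so the drift terms are equicontinuous in probability. Thus $(X^n)$ is tight, and a subsequence converges in law to a process $u$ all of whose marginals equal $\mu$. In particular $u\in L^2_{\rm loc}([0,\infty);V)$ a.\,s. Define $M_k$ from $u$ and $b_k$ by the formula above.

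Let $\tilde b\in\fcb$. For large $n$, both
\[
\E\int_0^T|b_k^n-\tilde b|(X^n)\dd s\qquad\text{and}\qquad\E\int_0^T|b_k-\tilde b|(u)\dd s
\]
are at most $T\norm{b_k-\tilde b}_{L^1(\mu)}$, which can be made arbitrarily small. Hence $(X^n,M^n)\to(u,M)$ in law along the subsequence. It follows that $M$ is a Wiener process with covariance $Q$ whose increments are independent of the past of $u$. Since $Q$ is injective, $M=\sqrt QW$ for a cylindrical Wiener process $W$ w.\,r.\,t.\ the augmented filtration of $u$.
\end{proof}

\end{document}
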